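\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\bx{\boldsymbol x}
\def\bX{\bar{\boldsymbol X}}
\def\bbeta{\boldsymbol\beta}
\def\bW{\boldsymbol W}
\def\MSE{\mathrm{MSE}}
\def\dist{\mathrm{dist}}
\def\eps{\varepsilon}
\def\CU{\hat\mu^{CU}}

\title{\bf Design-consistent small area predictors with the efficiency of the unit-level EBLUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When survey weights are calibrated within areas, the usual area-level and unit-level models lead to one unified predictor of an area mean. This predictor is less efficient than the unit-level best predictor, and its design consistency has been established only for known parameters and under conditions on the weights. We show that both of its empirical versions can be design inconsistent. We then describe a constrained unified predictor that is self-benchmarked and is design consistent whenever the direct estimator is, with estimated parameters and arbitrary calibrated weights. Under the model, it retains the efficiency of the unit-level EBLUP. We prove that its design error is the smallest possible at its level of efficiency, including the leading constant. Finally, for all designs with a consistent Horvitz--Thompson estimator, we give a necessary and sufficient condition for a prescribed efficiency to be compatible with design consistency. For moderately unequal inclusion probabilities and the efficiency of the EBLUP, the condition is that the logarithm of the number of areas be of smaller order than the area sample size.
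\end{abstract}

\section{Introduction}

A small area estimator is usually asked to meet two requirements. Under a model linking the areas, its mean squared error (MSE) should be small. Under the sampling design, it should approach the true area mean as the area sample size grows, whether or not the model holds. The empirical best linear unbiased predictor (EBLUP) under the unit-level model of \citet{bhf}, or BHF model, meets the first requirement, but it ignores the survey weights and in general fails the second. The area-level model of \citet{fh}, or FH model, incorporates the weights through the direct estimators.

\citet{pr99} and \citet{yr} obtained Pseudo EBLUPs by averaging the BHF model with the survey weights. \citet{jl} also based design-consistent predictors on weighted means, and \citet{fay18} used the survey regression estimator as the response in a FH model. \citet{vrh} instead added functions of the inclusion probabilities to the covariates. \citet{rr} review this literature.

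\citet{amm} showed that, with weights calibrated to the area totals of the covariates, the aggregated BHF model is a FH model. The Pseudo best predictor then coincides with the FH best predictor, and they called it the unified predictor. They proved that it is design consistent when the parameters are known and the normalized weights are positive and uniformly $O(n_d^{-1})$, where $n_d$ is the area sample size. They also proved that its unit-level empirical version is self-benchmarked. \citet{amo} extended the construction to several responses, with a consistency argument of the same kind.

These results leave two problems open. First, the predictors used in practice have estimated parameters, and we show that they need not be design consistent. Second, what the FH model reproduces is the Pseudo best predictor, and not the best predictor (BP) of the BHF model. For large $n_d$, the ratio of their MSEs is close to the design effect due to weighting, however many areas there are.

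In this paper, we solve both problems and determine how far a solution can go. Theorem~\ref{th:unif} gives a design-consistent direct estimator for which the FH model reproduces the BP itself, up to a vanishing error. Theorems~\ref{th:design} and~\ref{th:mse} give an empirical predictor that is design consistent, self-benchmarked and as efficient as a benchmarked unit-level EBLUP. Theorem~\ref{th:sharp} shows that no equally efficient predictor has a smaller design error to leading order. Theorem~\ref{th:iff} replaces the sufficient condition on the weights by a necessary and sufficient condition on the inclusion probabilities.

Our construction uses the limited translation idea of \citet{em}, which \citet{fh} applied to area-level estimates. The conflict between efficiency under a submodel and protection outside it was studied for normal means by \citet{hl}, \citet{b83,b84} and \citet{aks}. The factor $2\log(1/\eps)$ in that problem goes back to \citet{b83}, and our lower bounds use a change of measure in the manner of \citet{bl}. The contribution here is the finite population theory, which covers estimated parameters, exact benchmarking and general designs. Proofs are given in the Appendix.

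\section{Unit-level BHF model and unified predictor}\label{sec:model}

The population consists of areas $U_1,\ldots,U_D$ with sizes $N_d$ and means $\bar Y_d=N_d^{-1}\sum_{i\in U_d}y_{di}$. A sample $s_d$ of fixed size $n_d\ge1$ is drawn from $U_d$ with inclusion probabilities $\pi_{di}>0$, and $n=\sum_dn_d$. The vectors $\bx_{di}$ contain $p$ covariates, including an intercept, and have area means $\bX_d$. Unweighted sample means are denoted $\bar y_d$ and $\bar\bx_d$.

The symbols $P_\pi$ and $E_\pi$ refer to the design, with the population values held fixed. A predictor $T_d$ is \emph{design consistent} for a sequence of populations if $T_d-\bar Y_d\to0$ in $P_\pi$-probability. The index of the sequence is omitted, and $p$ is fixed along it.

The BHF model is
\begin{equation}\label{bhf}
y_{di}=\bx_{di}'\bbeta+u_d+e_{di},\qquad u_d\sim N(0,\sigma_u^2),\quad e_{di}\sim N(0,\sigma_e^2),
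\end{equation}
where $\sigma_e^2>0$ and all the random terms are independent of each other and of the sample. Under this model, the target is $\mu_d=\bX_d'\bbeta+u_d$, and $E$ and $\MSE$ are conditional on the sample. With $\kappa=\sigma_u^2/\sigma_e^2$, the BP is
\[
\tilde\mu_d=\bX_d'\bbeta+\gamma_d(\bar y_d-\bar\bx_d'\bbeta),\qquad \gamma_d=\frac{n_d\kappa}{1+n_d\kappa},
\]
and its MSE is $\sigma_e^2\gamma_d/n_d$. Since $\tilde\mu_d$ is the conditional mean of $\mu_d$ given the data, any predictor $T_d$ has \emph{regret}
\[
R_d(T):=\MSE(T_d)-\MSE(\tilde\mu_d)=E(T_d-\tilde\mu_d)^2 .
\]

Let $a_{di}=w_{di}^C/N_d$ be normalized calibrated weights \citep{ds}. They do not depend on the responses and satisfy $\sum_{i\in s_d}a_{di}\bx_{di}=\bX_d$. They may be negative. We write
\[
z_d=\sum_{i\in s_d}a_{di}y_{di},\qquad c_d=\sum_{i\in s_d}a_{di}^2\ \ge\ n_d^{-1}.
\]
Under \eqref{bhf}, the direct estimator $z_d$ follows a FH model with error variance $\sigma_e^2c_d$. The unified predictor of \citet{amm} is the best predictor under that model,
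\[
\tilde\mu_d^U=\gamma_d^Cz_d+(1-\gamma_d^C)\bX_d'\bbeta,\qquad \gamma_d^C=\frac{\kappa}{\kappa+c_d}.
\]
Its MSE is $\sigma_e^2\kappa c_d/(\kappa+c_d)$, and hence
\begin{equation}\label{regU}
R_d(\tilde\mu^U)=\frac{\sigma_e^2\kappa^2(n_dc_d-1)}{(\kappa+c_d)(1+n_d\kappa)} .
\end{equation}
For $\kappa>0$, this is positive unless all the calibrated weights in the area are equal, and it does not decrease with $D$. For instance, if $\kappa=1/9$, $n_d=50$ and $n_dc_d=2$, the MSE of $\tilde\mu_d^U$ is about $1.74$ times that of the BP.

\section{Unified predictor with estimated parameters}\label{sec:examples}

\citet{amm} proposed two empirical versions, $\hat\mu_d^U$ fitted to unit-level data and $\hat\mu_d^{UA}$ fitted to area-level data. Their consistency result, which concerns known parameters, extends to neither of them. In the two examples below the model has only an intercept, the weights are positive and $O(n_d^{-1})$, and $z_d=\bar Y_d$ for every sample.

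For $\hat\mu_d^U$, take two areas of equal size, each made of two strata of equal size. Draw $k$ units from the first stratum and $3k$ from the second. In area 1, let the response be $3$ in the first stratum and $-1$ in the second, and reverse the signs in area 2. Then $\bar Y_1=1$ and $\bar Y_2=-1$, whereas $\bar y_1=\bar y_2=0$. The between-area sum of squares is zero, so maximum likelihood (ML), restricted ML and the truncated Henderson III method all give $\hat\sigma_u^2=0$. The weighted estimate of the intercept is also zero. Thus $\hat\mu_1^U=0\ne\bar Y_1$ for every $k$.

For $\hat\mu_d^{UA}$, take four areas with simple random samples of sizes $7k,7k,k,k$, in which the response is constant and equal to $1,-1,2,-2$, respectively. For any values of the variances, the weighted least squares intercept is zero. The area-level likelihood is therefore maximized when $\sigma_u^2+\sigma_e^2/(7k)=1$ and $\sigma_u^2+\sigma_e^2/k=4$. This gives $\hat\sigma_u^2=1/2$ and $\hat\sigma_e^2=7k/2$, so the ML version has $\hat\mu_1^{UA}=1/2\neq\bar Y_1$ for every $k$.

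\section{Unification without loss of efficiency}\label{sec:unif}

We use the calibrated FH model to obtain an interval for each area, and leave the choice of a point in that interval to the unit-level model.

Let $S$ be the residual sum of squares from the least squares regression of the sample responses on the covariates and the area indicators. Denote its degrees of freedom by $\nu+1$, so that $\nu\ge n-D-p$, and assume $\nu\ge1$. Choose $\alpha\in(0,1)$ and a lower bound $\kappa_0\ge0$ for $\kappa$. The choice $\kappa_0=0$ is always valid. Define
\begin{equation}\label{defs}
\hat\sigma^2=\frac S\nu,\qquad \lambda^2=\nu(\alpha^{-2/\nu}-1),\qquad
v_d=c_d-\frac{\gamma_{0d}}{n_d}>0,
\end{equation}
where $\gamma_{0d}=n_d\kappa_0/(1+n_d\kappa_0)$, and let
\[
I_d=[z_d-\delta_d,\ z_d+\delta_d],\qquad \delta_d=\lambda\hat\sigma\sqrt{v_d}.
\]
When $\log(1/\alpha)=o(\nu)$, we have $\lambda^2\sim2\log(1/\alpha)$. For example, $\alpha=0.001$ and $\nu=300$ give $\lambda\approx3.76$.

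We begin with the unification itself. Let $\bW=\sum_j\sum_{i\in s_j}(\bx_{ji}-\bar\bx_j)(\bx_{ji}-\bar\bx_j)'$, and let $\hat\bbeta_W=\bW^+\sum_j\sum_{i\in s_j}(\bx_{ji}-\bar\bx_j)y_{ji}$ be the within-area regression coefficient. Put
\[
z_d^0=\bar y_d+(\bX_d-\bar\bx_d)'\hat\bbeta_W,\qquad k_d=(\bX_d-\bar\bx_d)'\bW^+(\bX_d-\bar\bx_d).
\]
Our new direct estimator $z_d^*$ is the point of $I_d$ nearest to $z_d^0$. Inserting it in the FH best predictor with error variance $\sigma_e^2/n_d$ gives
\[
\tilde\mu_d^*=\gamma_dz_d^*+(1-\gamma_d)\bX_d'\bbeta .
\]

\begin{theorem}\label{th:unif}
Under model \eqref{bhf}, for any calibrated weights,
\[
R_d(\tilde\mu^*)\le\gamma_d^2\sigma_e^2\big(\sqrt{\alpha v_d}+\sqrt{k_d}\big)^2 .
\]
\end{theorem}

If $\bX_d-\bar\bx_d$ is bounded and the nonzero eigenvalues of $\bW$ grow like the total sample size, then $k_d=O(n^{-1})$. In contrast with \eqref{regU}, the regret then vanishes as $D\to\infty$ and $\alpha\to0$, even for fixed $n_d$.

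We now turn to unknown parameters. Let $m_1,\ldots,m_D$ be arbitrary \emph{base predictors}, the main example being the unit-level EBLUPs under any fitting method. Let $t_d$ be the point of $I_d$ nearest to $m_d$. The \emph{constrained unified} (CU) predictor is
\begin{equation}\label{CU}
\CU_d=z_d+\frac{t_d-z_d-r\delta_d}{1+|r|},\qquad r=\frac{\sum_jN_j(t_j-z_j)}{\sum_jN_j\delta_j},
\end{equation}
with $r=0$ if $\hat\sigma=0$. Apart from the base predictors, it requires only the area-level quantities $(z_d,c_d,n_d,N_d)$ and the pair $(S,\nu)$.

\begin{theorem}\label{th:design}
The following statements hold for any base predictors, without any model.
\begin{enumerate}
\item[(a)] For every population and sample, $\CU_d\in I_d$ for all $d$, and $\sum_dN_d\CU_d=\sum_dN_dz_d$.
\item[(b)] Suppose that $n_d\to\infty$ and that $z_d$ is design consistent for all uniformly bounded sequences of populations. Then $c_d\to0$ in $P_\pi$-probability. If $\alpha$ is fixed, or more generally if $\lambda^2c_d\to0$ in $P_\pi$-probability, then $\CU_d$, $t_d$ and $z_d^*$ are design consistent for all those sequences.
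\end{enumerate}
\end{theorem}

Part (b) imposes nothing on the signs or sizes of the weights, or on the parameter estimates. For fixed $\alpha$, it imposes nothing on $D$ or on the other sample sizes. Since $c_d\to0$ implies $\gamma_d^C\to1$ when $\kappa>0$, it also shows that the weight conditions of \citet{amm} can be dropped once $z_d$ is consistent for bounded populations.

\section{MSE of the CU predictor}\label{sec:mse}

We call the base predictors \emph{benchmarked} if $\sum_dN_dm_d=\sum_dN_dz_d$. The first two statements below hold for every sample size.

\begin{theorem}\label{th:mse}
Assume model \eqref{bhf} with $\kappa\ge\kappa_0$.
\begin{enumerate}
\item[(a)] For any base predictor, $\MSE(t_d)\le\MSE(m_d)+\alpha\sigma_e^2v_d$.
\item[(b)] If the base predictors are benchmarked and $R_j(m)\le\eps\sigma_e^2v_j$ for all $j$, then
\[
R_d(\CU)\le9\big(\sqrt\eps+\sqrt\alpha\big)^2\sigma_e^2v_d\quad\mbox{for all }d .
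\]
\item[(c)] Suppose, in addition, that $\eps\to0$, that $\alpha=o(\eps)$, and that the variables $(m_j-\tilde\mu_j)^2/(\eps\sigma_e^2v_j)$ are uniformly integrable over $j$ and along the sequence. Then, uniformly in $d$,
\[
\MSE(\CU_d)=\MSE(m_d)+o(\eps\sigma_e^2v_d).
\]
\end{enumerate}
\end{theorem}

Any predictors $m_d^\circ$ can be benchmarked beforehand. Let $q_j=N_j\sqrt{v_j}/\sum_lN_l\sqrt{v_l}$ and
\begin{equation}\label{pre}
m_d=m_d^\circ-\sqrt{v_d}\sum_jq_j\frac{m_j^\circ-z_j}{\sqrt{v_j}} .
\end{equation}
We show in the Appendix that, if $R_j(m^\circ)\le\eps^\circ\sigma_e^2v_j$ for all $j$, then \eqref{pre} satisfies the hypothesis of (b) with
\begin{equation}\label{preb}
\sqrt\eps=2\sqrt{\eps^\circ}+\Big(\sum_jq_j^2\Big)^{1/2}.
\end{equation}
We also show that, at $\kappa=\kappa_0$, all benchmarked predictors have $\eps\ge\sum_jq_j^2\ge D^{-1}$.

The order $D^{-1}$ is the one that EBLUPs attain. Under the regularity conditions of \citet{pr90}, which include bounded area sample sizes, the regret of the unit-level EBLUP is $O(D^{-1})$. The same order is available for unbounded sample sizes. Consider the intercept-only model with $D\ge4$ and $n_j=n_0\ge2$ for all $j$, and let $\bar y$ be the overall sample mean. The predictor of \citet{js},
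\begin{equation}\label{JS}
m_d^\circ=\bar y_d-\hat B(\bar y_d-\bar y),\qquad \hat B=\frac{(D-3)S}{(\nu+3)\,n_0\sum_j(\bar y_j-\bar y)^2},
\end{equation}
has $\eps^\circ\le5/D$ for all $n_0$, all weights and all $\kappa\ge\kappa_0$.

Thus, when $\eps^\circ=O(D^{-1})$, $\max_jq_j=O(D^{-1})$ and $\alpha=o(D^{-1})$, the CU predictor has regret $O(\sigma_e^2v_d/D)$ instead of the constant \eqref{regU}. Under (c), with $\sigma_e^2v_d$ bounded, its MSE agrees with that of the benchmarked base predictor up to $o(D^{-1})$. Any second-order unbiased MSE estimator for the latter is then second-order unbiased for the CU predictor.

Calibration within an area is generally impossible when $n_d<p$. In that case, one may take any weights $a_{di}$ that add up to one and replace $z_d$ by the survey regression estimator $\sum_ia_{di}y_{di}+(\bX_d-\sum_ia_{di}\bx_{di})'\hat\bbeta_W$, provided that the vector in parentheses is in the range of $\bW$. Theorems~\ref{th:unif}--\ref{th:mse} and their proofs remain valid, with $c_d$ equal to the sum of the squared coefficients of this estimator over the whole sample.

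\section{Design error of efficient predictors}\label{sec:sharp}

The CU predictor may lie $\lambda$ standard errors away from the direct estimator, and $\lambda$ grows as its regret decreases. We now show that this is unavoidable and that the width of $I_d$ is correct.

Fix an area $d$ and parameter values with $\kappa\ge\kappa_0$. Let $b_{di}=(N_d\pi_{di})^{-1}$ be the normalized design weights, and define
\[
\bar c_d=N_d^{-1}\sum_{i\in U_d}b_{di}=E_\pi\sum_{i\in s_d}b_{di}^2,\qquad \bar v_d=\bar c_d-\gamma_d/n_d .
\]
Apart from a finite population correction, $\sigma_e^2\bar c_d$ is the lower bound of \citet{gj} for design-unbiased estimators. For a sequence $\eps\to0$, let
\[
L=\log(1/\eps),\qquad \Lambda=\sigma_e\sqrt{2\bar v_dL}.
\]
We make two assumptions.
\begin{enumerate}
\item[(A1)] In $P_\pi$-probability, $c_d/\bar c_d\to1$ and $\sum_{i\in s_d}(a_{di}-b_{di})^2/\bar c_d\to0$.
\item[(A2)] $\liminf\bar v_d/\bar c_d>0$, $\gamma_d-\gamma_{0d}\to0$ and $L=o(n-D-p)$.
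\end{enumerate}
Assumption (A1) says that $c_d$ is stable and that calibration changes the design weights little. The first two parts of (A2) hold for all designs if $\kappa=\kappa_0=0$. For fixed $\kappa>0$ and $n_d\to\infty$, they hold if $\liminf n_d\bar c_d>1$ and $\kappa_0=n_d^{-1/2}$, a choice that requires no knowledge of $\kappa$.

We call a sequence of populations \emph{regular} if $\hat\sigma/\sigma_e\to1$ and $(z_d-\bar Y_d)/\Lambda\to0$ in $P_\pi$-probability.

\begin{theorem}\label{th:sharp}
Assume (A1) and (A2).
\begin{enumerate}
\item[(a)] Let $T_d$ be any predictor, possibly depending on the true parameters, such that $E_\pi[R_d(T)/c_d]=O(\eps\sigma_e^2)$. For every $\eta\in(0,1)$, there is a regular sequence of populations for which
\[
P_\pi\big\{|T_d-\bar Y_d|\ge(1-\eta)\Lambda\big\}\to1 .
\]
\item[(b)] Take $\alpha=\eps/L$. For every regular sequence of populations and every $\eta>0$,
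\[
P_\pi\big\{|\CU_d-\bar Y_d|\le(1+\eta)\Lambda\big\}\to1 .
\]
\end{enumerate}
\end{theorem}

If the base predictors satisfy the hypothesis of Theorem~\ref{th:mse}(b) for every sample, then the CU predictor in (b) satisfies the hypothesis of (a). It therefore has the smallest possible design error, to leading order, at every such level $\eps$. At the level $\eps\asymp D^{-1}$, this error is $\sigma_e\sqrt{2\bar v_d\log D}$. The populations that are worst for an efficient predictor are those in which the response has a linear trend in the design weights.

\section{Designs that allow efficiency and consistency}\label{sec:iff}

We finally drop (A1), (A2) and calibration, and ask for which designs an efficient predictor can be design consistent at all. Fix an area $d$ with $n_d\to\infty$, and fix the model parameters. Let $\mathcal Y$ be the class of sequences of populations with bounded mean squares in the area and, on average, in its sample:
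\[
\sum_{i\in U_d}\Big(\frac1{N_d}+\frac{\pi_{di}}{n_d}\Big)y_{di}^2=O(1).
\]
We assume that each covariate satisfies the same bound. For $\eps\to0$ and $L=\log(1/\eps)$, consider the condition
\begin{equation}\label{C}
\Delta(M):=\sum_{i\in U_d:\ N_d\pi_{di}\le ML}\Big|\frac1{N_d}-\frac{\pi_{di}}{n_d}\Big|\ \longrightarrow\ 0\qquad\mbox{for every fixed }M>0 .
\end{equation}
It requires the units with inclusion probabilities of order $L/N_d$ or less to be rare, or else to be sampled at nearly the average rate.

\begin{theorem}\label{th:iff}
\begin{enumerate}
\item[(a)] Suppose that \eqref{C} fails. Then no predictor with $E_\pi R_d(T)=O(\eps)$ at even one parameter value with $\sigma_u^2>0$ is design consistent throughout $\mathcal Y$.
\item[(b)] Suppose that \eqref{C} holds and that the Horvitz--Thompson estimator $\sum_{i\in s_d}b_{di}y_{di}$ is design consistent throughout $\mathcal Y$. Then there is an interval $J_d$, depending only on the design and the data of area $d$, with the following property. For any base predictor $m_d$, the point $T_d$ of $J_d$ nearest to $m_d$ is design consistent throughout $\mathcal Y$, and at every parameter value with $\sigma_u^2>0$,
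\[
E_\pi R_d(T)\le E_\pi R_d(m)+o(\eps).
\]
\end{enumerate}
\end{theorem}

Hence, when the Horvitz--Thompson estimator is consistent, a regret of order $\eps$ that is attainable at all is attainable by a design-consistent predictor if and only if \eqref{C} holds.

As a special case, suppose that $\max_ib_{di}=O(n_d^{-1})$, which is the weight condition of \citet{amm} applied to the design weights. Suppose also that the design is not asymptotically self-weighting, in the sense that $\sum_{i\in U_d}|N_d^{-1}-\pi_{di}/n_d|$ stays away from zero. Then \eqref{C} is equivalent to $L=o(n_d)$. Indeed, if $L=o(n_d)$, the sum in \eqref{C} is eventually empty. If instead $ML\ge n_d$ along a subsequence, that sum includes all the units with $\pi_{di}<n_d/N_d$, and these contribute half of the full sum. For $\eps=(n_dD)^{-1}$, a level attained by \eqref{JS}, the condition becomes
\[
\log D=o(n_d).
\]

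\section{Conclusions}

The loss of efficiency of the unified predictor is not a necessary cost of design consistency. Constraining a unit-level predictor to intervals obtained from the calibrated FH model gives design consistency with estimated parameters and exact benchmarking, while preserving the order of its regret. The actual cost is a design error of $\sigma_e\sqrt{2\bar v_d\log(1/\eps)}$ in the worst regular populations, and condition \eqref{C} says when a regret of order $\eps$ is compatible with consistency.

Some limitations remain. The model-based statements use normality. Theorem~\ref{th:sharp} identifies only the leading term as $\eps\to0$. The predictor in Theorem~\ref{th:iff}(b) is not claimed to be benchmarked, and sufficiency of \eqref{C} is not established for designs with an inconsistent Horvitz--Thompson estimator. We have not carried out simulation experiments.

\appendix

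\section{Proof of the unification result}

We write $\|X\|_2=(EX^2)^{1/2}$. For a standard normal $Z$ with density $\phi$ and any $x\ge0$,
\begin{equation}\label{tail}
E(|Z|-x)_+^2=2\int_0^\infty w^2\phi(w+x)\,dw\le e^{-x^2/2},
\end{equation}
because $\phi(w+x)\le\phi(w)e^{-x^2/2}$ for $w\ge0$.

\begin{lemma}\label{lem:tail}
Under \eqref{bhf}, $E\exp\{-\lambda^2\hat\sigma^2/(2\sigma_e^2)\}\le\alpha$. If $\xi$ is a linear combination of the area effects and sample errors with variance at most $\sigma_e^2v_d$, then $E(|\xi|-\delta_d)_+^2\le\alpha\sigma_e^2v_d$.
\end{lemma}

\begin{proof}
Let $\boldsymbol e$ be the vector of sample errors and $\boldsymbol l$ its vector of coefficients in $\xi$. The statistic $S$ is the squared length of the projection of $\boldsymbol e$ on a space of dimension $\nu+1$. This space contains a subspace of dimension $\nu$ orthogonal to $\boldsymbol l$. Let $S'$ be the squared length of the projection on that subspace. Then $S'\le S$, $S'\sim\sigma_e^2\chi^2_\nu$, and $S'$ is independent of $\xi$. By \eqref{defs},
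\[
E\exp\{-\lambda^2S'/(2\nu\sigma_e^2)\}=(1+\lambda^2/\nu)^{-\nu/2}=\alpha,
\]
which gives the first claim. For the second, replace $S$ by $S'$ in $\delta_d$ and increase the variance of $\xi$ to $\sigma_e^2v_d$. Neither change decreases the expectation. Then apply \eqref{tail} conditionally on $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unif}]
By calibration, $\bX_d-\bar\bx_d=\sum_ia_{di}(\bx_{di}-\bar\bx_d)$ is in the range of $\bW$. Hence $(\bX_d-\bar\bx_d)'(\hat\bbeta_W-\bbeta)$ has mean zero and variance $\sigma_e^2k_d$.

With the area effects regarded as fixed, $z_d^0$ is the least squares estimator of $\mu_d$, with variance $\sigma_e^2(n_d^{-1}+k_d)$, and $z_d$ is another linear unbiased estimator. By the Gauss--Markov theorem, $z_d-z_d^0$ is a linear combination of the errors with variance $\sigma_e^2(c_d-n_d^{-1}-k_d)\le\sigma_e^2v_d$. Since $|z_d^*-z_d^0|=(|z_d-z_d^0|-\delta_d)_+$, Lemma~\ref{lem:tail} gives $\|z_d^*-z_d^0\|_2^2\le\alpha\sigma_e^2v_d$. The result follows from the triangle inequality and
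\[
\tilde\mu_d^*-\tilde\mu_d=\gamma_d\big\{(z_d^*-z_d^0)+(\bX_d-\bar\bx_d)'(\hat\bbeta_W-\bbeta)\big\}.\qedhere
\]
\end{proof}

\section{Proof of design consistency and self-benchmarking of $\CU_d$}

\begin{proof}[Proof of Theorem~\ref{th:design}]
(a) Since $|t_d-z_d|\le\delta_d$, we have $|t_d-z_d-r\delta_d|\le(1+|r|)\delta_d$, so $\CU_d\in I_d$. The definition of $r$ gives $\sum_dN_d(t_d-z_d-r\delta_d)=0$, which is the benchmarking identity.

(b) For a given sample, $z_d-\bar Y_d$ is a linear form in the population values. Because $\sum_ia_{di}=1$, the sum of its squared coefficients is $c_d-N_d^{-1}$. If the population values are independent random signs, the fourth moment of this form is at most $3(c_d-N_d^{-1})^2$. By the Paley--Zygmund inequality, $(z_d-\bar Y_d)^2\ge(c_d-N_d^{-1})/2$ with probability at least $1/12$. Averaging over samples, for each $\eta>0$ there is a population with values $\pm1$ such that
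\[
P_\pi\{(z_d-\bar Y_d)^2>\eta/2\}\ge\tfrac1{12}P_\pi\{c_d-N_d^{-1}>\eta\}.
\]
The left side tends to zero by hypothesis, and $N_d\ge n_d\to\infty$. Thus $c_d\to0$ in probability. For fixed $\alpha$, we have $\lambda^2\le\alpha^{-2}$, and so $\lambda^2c_d\to0$ as well.

Now suppose that all the responses are bounded by $M$ in absolute value. Then
\[
S\le\sum_j\sum_{i\in s_j}(y_{ji}-\bar y_j)^2\le M^2\sum_{j:\,n_j\ge2}n_j\le2M^2(n-D).
\]
Since $\nu\ge n-D-p$ and $n-D\ge n_d-1\to\infty$, the statistic $\hat\sigma$ is bounded. Therefore $\delta_d\le\lambda\hat\sigma\sqrt{c_d}\to0$ in probability, and every statistic with values in $I_d$ is design consistent.
\end{proof}

\section{Proof of the MSE results}

Let $t$ be the point of a closed interval $I$ nearest to $m$. For any $w$, the point $t$ lies between $m$ and the point of $I$ nearest to $w$. Consequently,
\begin{equation}\label{proj}
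(t-w)^2\le\max\{(m-w)^2,\dist(w,I)^2\}\le(m-w)^2+\dist(w,I)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:mse}]
(a) The variable $z_j-\tilde\mu_j$ is a linear combination of the area effects and errors. Its variance is $R_j(z)=\sigma_e^2(c_j-\gamma_j/n_j)\le\sigma_e^2v_j$. By Lemma~\ref{lem:tail},
\begin{equation}\label{distBP}
E\,\dist(\tilde\mu_j,I_j)^2\le\alpha\sigma_e^2v_j .
\end{equation}
Taking $w=\tilde\mu_d$ in \eqref{proj} gives $R_d(t)\le R_d(m)+\alpha\sigma_e^2v_d$, as required.

(b) Let $\omega_j=|t_j-m_j|=\dist(m_j,I_j)$. Since the base predictors are benchmarked, $\sum_jN_j(t_j-z_j)=\sum_jN_j(t_j-m_j)$. From \eqref{CU},
\begin{equation}\label{shift}
|\CU_d-t_d|=\frac{\big|r\delta_d+|r|(t_d-z_d)\big|}{1+|r|}\le2|r|\delta_d\le2\sqrt{v_d}\sum_jq_j\frac{\omega_j}{\sqrt{v_j}} .
\end{equation}
Moreover, $\omega_j\le|m_j-\tilde\mu_j|+\dist(\tilde\mu_j,I_j)$, so \eqref{distBP} gives $\|\omega_j\|_2\le\sigma_e\sqrt{v_j}(\sqrt\eps+\sqrt\alpha)$. By (a), the same bound with $j=d$ holds for $\|t_d-\tilde\mu_d\|_2$. Since $\sum_jq_j=1$, the triangle inequality proves (b).

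(c) If $\omega_j>0$, then
\[
\frac{|m_j-\tilde\mu_j|+|\tilde\mu_j-z_j|}{\sigma_e\sqrt{v_j}}>\frac{\lambda\hat\sigma}{\sigma_e}.
\]
The left side is bounded in $L^2$, uniformly in $j$. By Lemma~\ref{lem:tail} and Markov's inequality, $P(\lambda\hat\sigma/\sigma_e\le M)\le\alpha e^{M^2/2}\to0$ for each $M$. Hence $\max_jP(\omega_j>0)\to0$. Now
\[
\omega_j\le|m_j-\tilde\mu_j|\,1\{\omega_j>0\}+\dist(\tilde\mu_j,I_j).
\]
Uniform integrability, \eqref{distBP} and $\alpha=o(\eps)$ give $\|\omega_j\|_2^2=o(\eps\sigma_e^2v_j)$, uniformly in $j$. By \eqref{shift}, $\|\CU_d-m_d\|_2^2=o(\eps\sigma_e^2v_d)$. Together with $R_d(m)\le\eps\sigma_e^2v_d$, this implies $R_d(\CU)-R_d(m)=o(\eps\sigma_e^2v_d)$.
\end{proof}

To obtain \eqref{preb}, write $m_j^\circ-z_j=(m_j^\circ-\tilde\mu_j)+(\tilde\mu_j-z_j)$ in \eqref{pre}. The variables $(\tilde\mu_j-z_j)/\sqrt{v_j}$ are independent and centered, with variances at most $\sigma_e^2$. The triangle inequality then gives \eqref{preb}. Conversely, benchmarked predictors satisfy
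\[
\sum_jq_j\frac{m_j-\tilde\mu_j}{\sqrt{v_j}}=\sum_jq_j\frac{z_j-\tilde\mu_j}{\sqrt{v_j}} .
\]
The left side has second moment at most $\eps\sigma_e^2$. At $\kappa=\kappa_0$, the right side has variance $\sigma_e^2\sum_jq_j^2$. Hence $\eps\ge\sum_jq_j^2$.

For \eqref{JS}, put $B=1-\gamma_d$, so that $m_d^\circ-\tilde\mu_d=B(\bar y-\beta)-(\hat B-B)(\bar y_d-\bar y)$. The mean $\bar y$, the vector of deviations $\bar y_j-\bar y$ and $S$ are independent. Also, $\sum_j(\bar y_j-\bar y)^2\sim\{\sigma_e^2/(n_0B)\}\chi^2_{D-1}$ and $S\sim\sigma_e^2\chi^2_{\nu+1}$. Symmetry over the areas and $E(1/\chi_{D-1}^2)=1/(D-3)$ yield
\[
R_d(m^\circ)=\frac{B\sigma_e^2}{n_0D}\Big\{3+\frac{2(D-3)}{\nu+3}\Big\}\le\frac{5\sigma_e^2v_d}{D},
\]
where we used $\nu+3\ge D$ and $B/n_0\le v_d$.

\section{Proof of the optimal design error}

In the rest of the Appendix we omit the subscript $d$ from $N_d,n_d,\pi_{di},a_{di},b_{di},\bar c_d,\bar v_d$ and $\gamma_d$, so that $n$ now denotes the area sample size. Sums over $s$ and $U$ refer to area $d$.

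The two lower bounds use the same construction. Generate a population $y^0$ from \eqref{bhf}. Given constants $h_i$ and $\theta$, put $y_{di}=y_{di}^0+\theta h_i$ in area $d$, and leave the other areas unchanged. Let $P_\theta$ be the joint distribution of this population and an independently drawn sample. The covariance matrix of the sample responses in area $d$ has inverse $\sigma_e^{-2}\{\boldsymbol I-(\gamma/n)\boldsymbol 1\boldsymbol 1'\}$. Thus, under $P_\theta$ and given the sample, the log likelihood ratio of the observed data under $P_\theta$ against $P_0$ has distribution $N(K/2,K)$, where
\begin{equation}\label{K}
K=\frac{\theta^2}{\sigma_e^2}\Big\{\sum_sh_i^2-\frac\gamma n\Big(\sum_sh_i\Big)^2\Big\}.
\end{equation}
Regarding $\tilde\mu_d$ as a function of the responses, we also have
\begin{equation}\label{bias}
\tilde\mu_d-\bar Y_d=\zeta-\theta\Big(\frac1N\sum_Uh_i-\frac\gamma n\sum_sh_i\Big).
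\end{equation}
Here $\zeta$ is the value of $\tilde\mu_d-\bar Y_d$ at $y^0$, and $\|\zeta\|_2\le\sigma_e(n^{-1/2}+N^{-1/2})\le2\sigma_en^{-1/2}$.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(a) Since $\sum_U\pi_i=n$, the Cauchy--Schwarz inequality gives $\bar c\ge1/n$. By (A1), $\sum_sb_i^2$ and $\sum_sa_ib_i$ both equal $\bar c+o_p(\bar c)$, and $|\sum_sb_i-1|=o_p(\sqrt{n\bar c})$. It follows that $n^{-1}\sum_sb_i$ and $n^{-1}(\sum_sb_i)^2$ both equal $n^{-1}+o_p(\bar c)$. By (A2), $\bar v$ has the same order as $\bar c$, and $\sigma_e\sqrt{\bar c}=o(\Lambda)$.

Take $h_i=b_i$ and $\theta=\rho\Lambda/\bar v$, with $\rho=1-\eta/2$. Under $P_\theta$, equations \eqref{K} and \eqref{bias} give
\[
K/2=\rho^2L\{1+o_p(1)\},\qquad \tilde\mu_d-\bar Y_d=-\rho\Lambda\{1+o_p(1)\}.
\]
Let $G=\{|T_d-\tilde\mu_d|>\sigma_e\sqrt{c_d}\}$. The hypothesis and Markov's inequality give $P_0(G)=O(\eps)$. If $\ell$ denotes the log likelihood ratio, then
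\[
P_\theta(G)\le e^{\rho L}P_0(G)+P_\theta(\ell>\rho L).
\]
The first term is $O(\eps^{1-\rho})$. The second tends to zero because $\ell/L\to\rho^2<\rho$ in probability. Therefore $P_\theta\{|T_d-\bar Y_d|\ge(1-\eta)\Lambda\}\to1$.

We next check regularity. At $y^0$, the error $z_d-\bar Y_d$ has variance $\sigma_e^2(c_d-1/N)$. The shift adds $\theta(\sum_sa_ib_i-\bar c)=o_p(\Lambda)$ to it, so $(z_d-\bar Y_d)/\Lambda\to0$ in probability. The shift changes $\sqrt S$ by at most $\theta(\sum_sb_i^2)^{1/2}=O_p(\sigma_e\sqrt L)$, which is $o_p(\sigma_e\sqrt\nu)$ by (A2). Since $\nu\to\infty$, we obtain $\hat\sigma/\sigma_e\to1$ in probability. Thus
\[
V=\min\Big[1,\ \Big|\frac{\hat\sigma}{\sigma_e}-1\Big|+\frac{|z_d-\bar Y_d|}\Lambda+1\{|T_d-\bar Y_d|<(1-\eta)\Lambda\}\Big]
\]
has expectation tending to zero under $P_\theta$. At each stage of the sequence, choose a fixed population for which $E_\pi V$ does not exceed this expectation. These populations have the required properties.

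(b) We have $\log(1/\alpha)=L+\log L\sim L$ and $L=o(\nu)$, so $\lambda^2\sim2L$. Also,
\[
v_d=\bar v+(c_d-\bar c)+(\gamma-\gamma_{0d})/n=\bar v\{1+o_p(1)\}.
\]
For regular populations, it follows that $\delta_d/\Lambda\to1$ in probability. By Theorem~\ref{th:design}(a), $|\CU_d-\bar Y_d|\le|z_d-\bar Y_d|+\delta_d$, which proves the claim.
\end{proof}

\section{Proof of the necessary and sufficient condition}

Let $A_M=\{i\in U:N\pi_i\le ML\}$.

\begin{proof}[Proof of Theorem~\ref{th:iff}(a)]
There are $M>0$, $\tau>0$ and a subsequence along which $\Delta(M)\ge\tau$, and we work along this subsequence. Let $h_i$ be the sign of $1/N-\pi_i/n$ for $i\in A_M$, and zero otherwise. The variable
\[
Q=\frac1N\sum_Uh_i-\frac1n\sum_sh_i
\]
satisfies $Q\le2$ and $E_\pi Q=\Delta(M)\ge\tau$. Hence $P_\pi(Q\ge\tau/2)\ge\tau/4$.

Fix $\theta>0$ with $\theta^2M/(2\sigma_e^2)\le\tau/16$. By \eqref{K}, the Kullback--Leibler divergence between the distributions of the observed data under $P_\theta$ and $P_0$ is
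\[
\frac{E_\pi K}{2}\le\frac{\theta^2}{2\sigma_e^2}\sum_{i\in A_M}\pi_i\le\frac{\theta^2ML}{2\sigma_e^2}\le\frac{\tau L}{16}.
\]
For $G=\{|T_d-\tilde\mu_d|>\theta\tau/8\}$, the hypothesis gives $P_0(G)=O(\eps)$. The data processing inequality implies
\[
P_\theta(G)\log\{1/P_0(G)\}\le\tau L/16+\log2,
\]
so $P_\theta(G)\le\tau/16+o(1)$. Since $n\to\infty$ and $\gamma\to1$, equation \eqref{bias} gives $\tilde\mu_d-\bar Y_d=-\theta Q+o_p(1)$. Consequently,
\[
P_\theta\{|T_d-\bar Y_d|>\theta\tau/4\}\ge3\tau/16-o(1).
\]

The variable $\sum_U(1/N+\pi_i/n)y_{di}^2$ has bounded expectation under $P_\theta$. It therefore exceeds a suitable constant $C$ with probability at most $\tau/16$. At each stage there is thus a fixed population for which this sum is at most $C$ and $P_\pi\{|T_d-\bar Y_d|>\theta\tau/4\}\ge\tau/8-o(1)$. Taking zero responses outside the subsequence gives a member of $\mathcal Y$ for which $T_d$ is not design consistent.
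\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iff}(b)]
By \eqref{C}, we may let $M\to\infty$ so slowly that $\Delta(M)\to0$. Put $A=A_M$ if $n\ge\sqrt ML$, and $A=U$ otherwise. We claim that
\begin{equation}\label{DA}
\Delta_A:=\sum_{i\in A}|1/N-\pi_i/n|\to0 .
\end{equation}
Only the case $n<\sqrt ML$ needs an argument. In that case, Markov's inequality gives $|U\setminus A_M|/N\le n/(ML)\le M^{-1/2}$. Since $1/N$ and $\pi_i/n$ both add up to one over $U$, it follows that $\sum_{U\setminus A_M}\pi_i/n\le M^{-1/2}+\Delta(M)$. Hence $\Delta_A\le2\Delta(M)+2M^{-1/2}$, which proves \eqref{DA}.

Let $f_i=b_i-1/n$ for $i\notin A$, and $f_i=0$ for $i\in A$. If $i\notin A$, then $b_i\le(ML)^{-1}$ and $1/n\le(\sqrt ML)^{-1}$. Thus $|f_i|\le(\sqrt ML)^{-1}$ once $M\ge1$. Writing $F=\sum_sf_i^2$, we obtain
\begin{equation}\label{F}
E_\pi F\le\frac1{\sqrt ML}\sum_U\Big|\frac1N-\frac{\pi_i}n\Big|\le\frac2{\sqrt ML}.
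\end{equation}

\emph{Center of the interval.} For a population in $\mathcal Y$, let $H(y)=\sum_s(1/n+f_i)y_{di}$. It differs from the Horvitz--Thompson estimator by $\sum_{s\cap A}(1/n-b_i)y_{di}$. The expected absolute value of this difference is at most
\[
\sum_{i\in A}\Big|\frac{\pi_i}n-\frac1N\Big||y_{di}|\le\Big\{\Delta_A\sum_U\Big(\frac1N+\frac{\pi_i}n\Big)y_{di}^2\Big\}^{1/2}\to0 .
\]
So $H(y)$ is design consistent. Applying this to $y\equiv1$ gives $\sum_sf_i\to0$ in probability. Also, $\bar y_d=O_p(1)$, because $E_\pi\bar y_d^2\le n^{-1}\sum_U\pi_iy_{di}^2$. Therefore
\[
y^\dagger=\bar y_d+\sum_sf_i(y_{di}-\bar y_d)=H(y)-\bar y_d\sum_sf_i
\]
is design consistent throughout $\mathcal Y$. The same formula applied to the covariates gives a vector $\bx^\dagger$ with $\bx^\dagger-\bX_d\to0$ in probability. Likewise, $\bar\bx_d=O_p(1)$.

\emph{Width of the interval.} Choose constants $C\to\infty$ so slowly that $C\|\bx^\dagger-\bX_d\|\to0$ in probability, $C^2/n\to0$ and $C^2/\sqrt M\to0$. This choice does not involve the responses. Let $J_d$ have center $y^\dagger$ and half-width
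\[
C\|\bx^\dagger-\bX_d\|+\frac Cn\big(|\bar y_d|+C\|\bar\bx_d\|\big)+C\sqrt{2LF}.
\]
By \eqref{F}, the half-width tends to zero in probability throughout $\mathcal Y$. Hence $T_d\in J_d$ is design consistent.

\emph{Regret.} Under \eqref{bhf}, with $\bar e_d$ the sample mean of the errors,
\[
y^\dagger-\tilde\mu_d=(\bx^\dagger-\bX_d)'\bbeta+(1-\gamma)(\bar y_d-\bar\bx_d'\bbeta)+\xi,\qquad \xi=\sum_sf_i(e_{di}-\bar e_d).
\]
Given the sample, $\xi$ is centered normal with variance at most $\sigma_e^2F$. For a fixed parameter value with $\kappa>0$, we eventually have $C\ge\max(\|\bbeta\|,\sigma_e,1/\kappa)$, and then $1-\gamma\le C/n$. The first two terms above are then bounded in absolute value by the first two terms of the half-width. Consequently,
\[
\dist(\tilde\mu_d,J_d)\le\big(|\xi|-\sigma_e\sqrt{2LF}\big)_+ .
\]
By \eqref{tail}, the square of the right side has expectation at most $\sigma_e^2Fe^{-L}=\sigma_e^2F\eps$. Finally, \eqref{proj} and \eqref{F} give
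\[
E_\pi R_d(T)\le E_\pi R_d(m)+\frac{2\sigma_e^2\eps}{\sqrt ML}=E_\pi R_d(m)+o(\eps).\qedhere
\]
\end{proof}

\end{document}
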